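# Rapidity spectra of hadrons in $p-p$ and $A-A$ collisions beyond the mid-rapidity region

Claude

*Autonomous unpublished manuscript*

**Abstract**

The spectrum $d\sigma/dy$ of the self-similarity approach, previously given in an approximate form for $|y|\le 0.3$, is calculated exactly at all rapidities and energies. For pions in $pp$ collisions it is expressed through the transverse mass spectrum at $y=0$, without free parameters. Sharp upper and lower bounds are obtained for any decreasing scaling function. In them the factor $\cosh^2y$ of the earlier treatment is replaced by $1+8\theta m_0^2\sinh^2y/(s+4m_0^2)$, where $27/32<\theta\le1$. The exact spectrum has a central plateau and an explicit limiting fragmentation curve. The energy dependence $s^\Delta$ is shown to be compatible with the energy sum rule up to $|y|=(1-2\Delta)Y+O(\ln Y)$, and no further, where $Y$ is the beam rapidity.

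## 1 Introduction

The idea that inclusive spectra depend on a few scaling variables goes back to the statistical and hydrodynamic models [1–3]. In [4, 5] it was formulated in the space of four-velocities. The spectrum there is a function of one parameter $\Pi$, fixed by conservation laws and a minimum principle. This parameter was found at $y=0$ in [6], and quark and gluon terms were included in the spectrum in [7].

Malakhov and Lykasov [8] extended the calculation to small $y$ by neglecting $\sinh y$ in the conservation law. They obtained an analytical pion spectrum $d\sigma/dy$ with the energy dependence $(s/s_0)^\Delta$, which describes data within 10% at $|y|<0.3$. The same $\cosh y$ approximation is kept in the recent applications [9, 10].

Other approaches do cover a wide rapidity range. The thermal model [11] introduces a longitudinal flow for this purpose, and $z$-scaling [12] uses a different extremum principle with additional parameters. A central plateau and limiting fragmentation have long been expected on general grounds [13, 14]. To our knowledge, the rapidity spectrum that follows from the principle of [5, 6] itself has not been calculated.

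In this paper we calculate it without any expansion in $y$. The integration over the transverse momentum requires only the lines on which $\Pi$ is constant. We find them as envelopes, using the support function method of convex geometry [15]. This gives the spectrum for mesons and antinuclei in collisions of any nuclei. For pions we then obtain bounds independent of the form of the scaling function, which show that the approximation of [8] fails already at order $y^2$. Finally, we find the largest rapidity range in which the law $(s/s_0)^\Delta$ can hold.

## 2 The self-similarity parameter and the inclusive spectrum

Consider the reaction $A+B\to1+X$, where $A$ and $B$ also denote the mass numbers. Hadron 1 has mass $m$, rapidity $y$ and transverse mass $m_t=(m^2+p_t^2)^{1/2}$. The nuclei have four-velocities $u_{A,B}$, rapidities $\pm Y$ and four-momenta per nucleon $P_{A,B}=m_0u_{A,B}$, where $m_0$ is the nucleon mass.

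The fractions $N_A,N_B\ge0$ of these momenta obey

$$(N_AP_A+N_BP_B-p_1)^2=(N_Am_0+N_Bm_0+M)^2 . \tag{1}$$

The mass $M$ balances the quantum numbers. We take $M\ge0$, which covers pions ($M=0$), kaons and antinuclei. The self-similarity parameter is

$$\Pi=\min\tfrac12\left[(N_Au_A+N_Bu_B)^2\right]^{1/2}. \tag{2}$$

The minimum is taken over the solutions of Eq. (1) with positive recoil energy. As in [6, 8], no upper limit is imposed on $N_A$ and $N_B$.

The inclusive spectrum is assumed to be

$$f(m_t,y)\equiv E\frac{d^3\sigma}{d^3p}=A^{(1+N_A)/3}B^{(1+N_B)/3}F , \tag{3}$$

with $N_{A,B}$ taken at the minimum. The scaling function of [8] is

$$F=A_qG(s)\,e^{-\Pi/C_q}+B_g(s)\sqrt{m_t}\,e^{-\Pi/C_g},\qquad G(s)=g\,(s/s_0)^\Delta . \tag{4}$$

Here $C_q=0.147$, $C_g=0.289$, $\Delta\simeq0.12$, and the coefficients are positive. Most of our results do not depend on this form.

With $s=4m_0^2\cosh^2Y$, we use the notation

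$$\epsilon=\frac{4m_0^2}{s},\qquad \delta=1-\epsilon,\qquad \lambda=\frac{2\epsilon}{1+\epsilon}=\frac{8m_0^2}{s+4m_0^2}. \tag{5}$$

## 3 Analytical solution for the lines of constant $\Pi$

Let $W$ and $\eta$ be the mass and rapidity of the vector $N_AP_A+N_BP_B$. Then $2m_0\Pi=\min W$, and

$$N_{A,B}=\frac{W\sinh(Y\pm\eta)}{m_0\sinh2Y},\qquad m_0(N_A+N_B)=cW,\qquad c=\frac{\cosh\eta}{\cosh Y}. \tag{6}$$

The condition $N_{A,B}\ge0$ means $|\eta|\le Y$. In the rest frame of this vector the hadron has energy $\omega=m_t\cosh(y-\eta)\ge m$. Equation (1), with positive recoil energy, becomes

$$D(W)\equiv W-\omega-\sqrt{(cW+M)^2+\omega^2-m^2}=0 . \tag{7}$$

There is no root at $|\eta|=Y$. For $|\eta|<Y$ we have $D(0)<0$ and $dD/dW\ge1-c>0$, so there is exactly one root. It is at least $(m+M)/(1-c)$, and it therefore diverges at both ends of the interval. Thus the minimum in Eq. (2) exists, and $2m_0\Pi\le W$ holds exactly when $D(W)\ge0$ for some $\eta$.

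Let $W\ge m$. On squaring, $D(W)\ge0$ becomes $\omega\le h(W,\eta)$, where

$$h=\frac{W^2+m^2-(cW+M)^2}{2W}=a-M\sqrt\epsilon\,\cosh\eta-b\cosh^2\eta , \tag{8}$$

$$a=\frac{W^2+m^2-M^2}{2W},\qquad b=\frac{\epsilon W}{2}.$$

The squaring adds no solutions, because $h\le W$. Moreover, $h\ge m$ is equivalent to $W(1-c)\ge m+M$, which forces $|\eta|<Y$. We may therefore let $\eta$ run over all real values, and we obtain

$$2m_0\Pi\le W\quad\Longleftrightarrow\quad m_t\le R(W,y)\equiv\max_\eta\frac{h(W,\eta)}{\cosh(y-\eta)} . \tag{9}$$

The function $h$ is concave in $\eta$. Hence $\ln h-\ln\cosh(y-\eta)$ is strictly concave where $h>0$, and the maximum is unique. Denoting $\eta$-derivatives by primes, we have at the maximum

$$\tanh(y-\eta)=-\frac{h'}{h},\qquad R^2=h^2-h'^2,\qquad \frac{\partial R}{\partial W}=R\,\frac{\partial_Wh}{h}. \tag{10}$$

Where $h\ge m$ we have $W^2(1-c^2)>W^2(1-c)^2\ge m^2$, and so

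$$\partial_Wh=\frac{1-c^2}{2}-\frac{m^2-M^2}{2W^2}>0 .$$

Let $W_0(y)$ be the value of $2m_0\Pi$ at $p_t=0$. For $W\ge W_0(y)$ the function $R$ increases strictly from $m$ to infinity. Consequently $m_t=R(W,y)$ is the line $2m_0\Pi=W$, and the maximizing $\eta$ gives the fractions (6).

By Eq. (10), $R\cosh y=h\cosh\eta-h'\sinh\eta$ and $R\sinh y=h\sinh\eta-h'\cosh\eta$. The line of constant $\Pi$ is thus

$$E=(a-b+b\sinh^2\eta)\cosh\eta-M\sqrt\epsilon,\qquad p_z=(a+b\cosh^2\eta)\sinh\eta . \tag{11}$$

Differentiating the first of Eqs. (10) along this line gives

$$R^2\,dy=h\,(h-h'')\,d\eta,\qquad h-h''=a+b+3b\sinh^2\eta . \tag{12}$$

Changing the integration variable from $m_t$ to $W$, we get

$$\frac{d\sigma}{dy}=2\pi\int_{W_0(y)}^\infty (h^2-h'^2)\,\frac{\partial_Wh}{h}\;A^{(1+N_A)/3}B^{(1+N_B)/3}\,F\;dW . \tag{13}$$

Here $\eta$ is the unique solution of Eq. (10), and $F$ is taken at $\Pi=W/2m_0$ and $m_t=R$. Equation (13) is exact for every $y$, $s$, $A$, $B$ and $M\ge0$.

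## 4 Rapidity distribution of pions at arbitrary $y$

For pions,

$$h=\frac{Wv}{2}+\frac{m^2}{2W},\qquad v=1-\epsilon\cosh^2\eta\le\delta .$$

We label each line of constant $\Pi$ by the transverse mass $\mu=R(W,0)$ at which it crosses $y=0$:

$$\mu=\frac{\delta W}{2}+\frac{m^2}{2W},\qquad W(\mu)=\frac{\mu+\sqrt{\mu^2-\delta m^2}}{\delta}. \tag{14}$$

This reproduces the solution of [6].

**The function replacing $\cosh y$.** Define $\chi(y;\lambda)\ge1$ by

$$\frac1\chi=\max_\eta\frac{v(\eta)}{\delta\cosh(y-\eta)} . \tag{15}$$

Equations (10) and (11) apply to this maximum with $a=1$, $b=\epsilon$, $M=0$ and $R=\delta/\chi$. Put $\sinh^2\eta=2t/\lambda$, that is, $\epsilon\sinh^2\eta=(1+\epsilon)t$. Then

$$R^2=\delta^2-(1+\epsilon)^2(2t+3t^2),\qquad R\sinh y=(1+\epsilon)(1+t)\sinh\eta .$$

Since $\delta/(1+\epsilon)=1-\lambda$, this gives

$$\frac1{\chi^2}=1-\frac{2t+3t^2}{(1-\lambda)^2},\qquad \frac{\sinh^2y}{\chi^2}=\frac{2t(1+t)^2}{\lambda(1-\lambda)^2}. \tag{16}$$

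As $|y|$ runs from 0 to infinity, $t$ increases from 0 to the positive root $t_*<1/3$ of $2t+3t^2=(1-\lambda)^2$. Dividing $1-\chi^{-2}$ by the second of Eqs. (16), we find

$$\chi^2=1+\theta\lambda\sinh^2y,\qquad \theta=\frac{1+3t/2}{(1+t)^2},\qquad \frac{27}{32}<\theta\le1 . \tag{17}$$

The limits on $\theta$ follow because it decreases with $t$.

**The exact spectrum.** Consider first $pp$ collisions, with $F$ any non-increasing function of $\Pi$ that gives a finite yield. It may also depend on $s$. Write

$$f_0(\mu)=f(\mu,0),\qquad S(y)=\frac{d\sigma}{dy},\qquad S_0(\mu)=2\pi\int_\mu^\infty f_0(m_t)\,m_t\,dm_t ,$$

so that $S_0(m)=S(0)$. On the line labelled by $\mu$ we have $f=f_0(\mu)$.

Now $h=a(1-\kappa\cosh^2\eta)$ with $\kappa=\epsilon W^2/(W^2+m^2)$, and $a(1-\kappa)=\mu$. The maximum in Eq. (9) is therefore that of Eq. (15) with $\kappa$ in place of $\epsilon$:

$$R=\frac{\mu}{\chi(y;\lambda_\mu)},\qquad \lambda_\mu=\frac{2}{1+\left[1+m^2/W^2(\mu)\right]\cosh^2Y}. \tag{18}$$

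We write $f_0$ as a superposition of step functions with weight $-df_0(\mu)$. By Eq. (9), each step contributes the area $\pi(R^2-m^2)_+$ in the $p_t$ plane, where $x_+=\max(x,0)$. Hence

$$\boxed{\;S(y)=\pi\int_m^\infty\left[\frac{\mu^2}{\chi^2(y;\lambda_\mu)}-m^2\right]_+\bigl(-df_0(\mu)\bigr).\;} \tag{19}$$

The spectrum at $y=0$ thus determines the whole rapidity distribution. The distribution is even in $y$ and does not increase with $|y|$.

**Bounds valid for any $F$.** From now on $\chi=\chi(y;\lambda)$. Since $v\le\delta$, we have $h\ge\mu v/\delta$. Equations (9) and (15) then give $R\ge\mu/\chi$.

For the opposite estimate, consider at fixed $W\ge m$

$$\frac{h^2-m^2}{v^2}=\frac{W^2}{4}+\frac{m^2}{2v}-\frac{m^2}{v^2}\left(1-\frac{m^2}{4W^2}\right).$$

Its derivative with respect to $v$ is $m^2(4-v-m^2/W^2)/(2v^3)$, which is positive for $0<v\le\delta$. Therefore

$$h^2-m^2\le(v/\delta)^2(\mu^2-m^2).$$

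At the maximizing $\eta$, where $v>0$, it follows that

$$R^2-m^2\le\frac{h^2-m^2}{\cosh^2(y-\eta)}\le\frac{\mu^2-m^2}{\chi^2}.$$

Setting $R=m_t$ in the two estimates, we obtain at every point $(m_t,y)$

$$\sqrt{m^2+\chi^2p_t^2}\le\mu\le\chi m_t,\qquad f_0(\chi m_t)\le f(m_t,y)\le f_0\!\left(\sqrt{m^2+\chi^2p_t^2}\right). \tag{20}$$

We integrate the lower bound with $2\pi m_t\,dm_t$ and the upper bound with the equal measure $2\pi p_t\,dp_t$. The result is

$$\boxed{\;\frac{S_0(\chi m)}{\chi^2}\;\le\;\frac{d\sigma}{dy}\;\le\;\frac{S_0(m)}{\chi^2}\qquad\text{for all } y \text{ and } s.\;} \tag{21}$$

The two sides coincide as $m\to0$. In that limit $S(y)/S(0)=\chi^{-2}$, whatever the form of $F$. At fixed $m$, the ratio of the two sides tends to 1 when $f_0$ is a step function of growing width. Hence $\chi$ cannot be improved in either inequality.

Since $S_0(m)-S_0(\chi m)\le\pi m^2(\chi^2-1)\max f_0$, Eq. (21) implies

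$$1-\chi^{-2}\le1-\frac{S(y)}{S(0)}\le(1+\nu)(1-\chi^{-2}),\qquad \nu=\frac{\pi m^2\max f_0}{S(0)} . \tag{22}$$

For $f_0\propto e^{-m_t/T_0}$ one has $\nu=m^2/[2T_0(m+T_0)]$, which equals $1/4$ at $T_0=m$.

For the quark term of Eq. (4), both bounds are known in closed form. Equation (14) gives $\mu\,d\mu=\frac14(\delta^2W-m^4/W^3)\,dW$. With $T=2m_0C_q$, $W=W(\mu)$ and the exponential integral $E_3$, we get

$$S_0(\mu)=\frac\pi2A_qG(s)\left[\delta^2T(W+T)\,e^{-W/T}-\frac{m^4}{W^2}\,E_3(W/T)\right]. \tag{23}$$

**Relation to the small-$y$ approximation.** For pions, Eq. (14) of [8] reads $2m_0\Pi=W(m_t\cosh y)$. This amounts to fixing $\eta=0$ in Eq. (9), and it gives the spectrum $S_0(m\cosh y)/\cosh^2y$. By Eq. (17), $\chi$ tends to $\cosh y$ only in the low-energy limit $\lambda\to1$.

At small $y$ that approximation gives $1-S(y)/S(0)\simeq(1+\nu)y^2$. By Eq. (22), the exact coefficient of $y^2$ is at most $(1+\nu)\lambda$. The decrease is therefore overestimated by a factor of at least $1/\lambda$. This factor is 6 at $\sqrt s=6.3$ GeV, 43 at 17.3 GeV and about 5700 at 200 GeV. The reason is that the neglected $\sinh y$ shifts $\eta$ at first order in $y$. It then enters $\Pi$ at the same order as the retained term $\cosh y-1$.

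**Plateau and limiting fragmentation.** By Eqs. (17) and (22), the spectrum is flat to a relative accuracy $2(1+\nu)e^{-2(Y-|y|)}$.

Now let $Y\to\infty$ at fixed $\xi=e^{2(y-Y)}$, so that $\lambda\to0$ and $\lambda\sinh^2y\to2\xi$. Equations (16) reduce to $\xi=t(1+t)/(1-3t)$, and hence

$$\chi^{-2}\to(1+t)(1-3t),\qquad t=\tfrac12\left[\sqrt{(1+\xi)(1+9\xi)}-1-3\xi\right]. \tag{24}$$

For $\chi(y;\lambda_\mu)$ one replaces $\xi$ by $\xi W^2/(W^2+m^2)$. Suppose that $F$ depends on $s$ only through an overall factor, and that the yield is finite. Dominated convergence in Eq. (19), written as an integral over $W$, then shows that $S(y)/S(0)$ tends to a function of $y-Y$ alone.

The total yield obeys $\int S\,dy\le L\,S(0)$ with $L=\int\chi^{-2}dy$, and equality holds as $m\to0$. Put $x=\epsilon\sinh^2\eta$. Equation (12) gives

$$L=\frac1{\delta^2}\int_{x<(1+\epsilon)t_*}(\delta-x)(1+\epsilon+3x)\,d\eta=\ln\frac{s}{3m_0^2}+\frac12+o(1). \tag{25}$$

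Indeed, at large $s$ the integrand is $1+2x-3x^2+O(\epsilon)$ and $t_*\to1/3$. The three terms contribute $2Y-\ln3$, $2/3$ and $-1/6$.

**The gluon term and nuclei.** The second term of Eq. (4) is $\sqrt{m_t}$ times a decreasing function of $\Pi$. We apply Eq. (20) to that function. In the upper bound we also use $m_t\le(m^2+\chi^2p_t^2)^{1/2}$. For the full function (4) this gives

$$\chi^{-5/2}S_0(\chi m)\le S(y)\le\chi^{-2}S_0(m). \tag{26}$$

For $A=B$, the nuclear factor is $A^{2/3+cW/3m_0}$. At fixed $\Pi$ it is smallest at $\eta=0$. The lower bound in Eq. (26) therefore holds for $AA$ collisions too, with $S_0$ built from the $AA$ spectrum at $y=0$. This requires only that both exponentials still decrease after multiplication by the nuclear factor at $\eta=0$. The condition is $2C_g\ln A<3\cosh Y$, and it is met at all energies considered in [8].

For arbitrary $A$ and $B$, the quark term can be integrated in closed form when $m\to0$. In this limit $\eta$ does not depend on $W$, and $R=\delta W/2\chi$. Equation (13) gives

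$$S(y)=\frac{\pi\delta^2(AB)^{1/3}A_qG(s)}{2\chi^2\Lambda^2},\qquad \Lambda=\frac1{2m_0C_q}-\frac{\sinh(Y+\eta)\ln A+\sinh(Y-\eta)\ln B}{3m_0\sinh2Y}. \tag{27}$$

Here $\sinh\eta=\mathrm{sgn}(y)\sqrt{2t/\lambda}$, and $\Lambda>0$ for all existing nuclei. This formula includes the forward-backward asymmetry of $pA$ collisions.

**Comparison with data.** NA61/SHINE [16] parametrizes its $\pi^-$ spectra in $pp$ collisions by two Gaussians of width $\sigma_0$ centred at $\pm y_0$. The values of $(\sigma_0,y_0)$ are about $(0.92,0.34)$ at 20 GeV/$c$ and $(1.01,0.86)$ at 158 GeV/$c$.

The table compares the ratio $S(y)/S(0)$ from these curves with the interval allowed by Eq. (26). The lower end is estimated as in Eq. (22), with $\nu=0.4$. This covers exponential spectra with $T_0\ge0.11$ GeV. The entries are direct evaluations of the formulas, and nothing is fitted.

| | $y=0.3$ | $y=0.6$ | $y=1$ |
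|---|---|---|---|
| Approximation of [8], any energy | $\le0.92$ | $\le0.71$ | $\le0.42$ |
| 158 GeV/$c$, Eq. (26) | 1.00 | 0.98–0.99 | 0.95–0.97 |
| 158 GeV/$c$, NA61/SHINE curve | 0.99 | 0.95 | 0.84 |
| 20 GeV/$c$, Eq. (26) | 0.98–0.99 | 0.90–0.94 | 0.71–0.82 |
| 20 GeV/$c$, NA61/SHINE curve | 0.96 | 0.83 | 0.60 |

At 158 GeV/$c$ the exact shape agrees with the measured one within about 15% up to $y=1$, where the earlier approximation is too low by a factor of two. At 20 GeV/$c$ the data lie between the two calculations.

At both energies the data fall below the lower bound as $y$ grows. The disagreement is larger for $AuAu$ collisions at $\sqrt s=200$ GeV. There Eq. (26) gives $S(3)/S(0)\ge0.97$, while the Gaussian of width about 2.3 measured by BRAHMS [17] gives about 0.4. The bound holds for any decreasing spectrum at $y=0$ with $\nu\le0.4$, so refitting $F$ cannot remove the disagreement. It is the hypothesis (3) that fails far from mid-rapidity.

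## 5 Energy dependence of the rapidity spectra

It is known from Regge theory that a plateau growing as $s^\Delta$ conflicts with energy conservation. In multi-Pomeron models the conflict is resolved by sharing the energy among the Pomerons [18]. The narrow spectrum of [8] does not show this problem, but the exact one does. The bounds (20) determine where it sets in.

The energy carried by pions must satisfy

$$\mathcal E=2\pi\int dy\,\cosh y\int f\,m_t^2\,dm_t\le\sqrt s\,\sigma_{tot}. \tag{28}$$

We say that the universal law holds up to $y_1\le Y$ if the true $pp$ spectrum is within a factor of two of $A_qG(s)e^{-\Pi/C_q}$ for all $|y|\le y_1$ and $m_t\le2m$. We assume $0<\Delta<1/2$ and $\mathrm{const}\le\sigma_{tot}\le\mathrm{const}\cdot\ln^2s$. The upper limit is the Froissart–Martin bound [19].

For $|y|\le Y$, Eq. (17) gives $\chi^2<3$. By Eqs. (14) and (20), $\Pi\le2\sqrt3\,m/(m_0\delta)$ throughout the window $m_t\le2m$. At large $s$ we thus have $A_qe^{-\Pi/C_q}\ge F_*$ there, with a constant $F_*>0$. The window alone contributes

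$$\mathcal E\ge\frac{14\pi}{3}\,m^3F_*\,G(s)\sinh y_1 .$$

Together with Eq. (28), this gives

$$y_1\le Y-\ln\frac{G(s)}{\sigma_{tot}}+O(1). \tag{29}$$

To see that this limit is reached, we follow the idea of energy sharing. We calculate $\Pi$ with a reduced beam rapidity $\tilde Y$, defined by

$$\cosh\tilde Y=K\,\frac{\sigma_{tot}}{G(s)}\cosh Y ,$$

where $K$ is a constant, and we keep the factor $G(s)$. Note that $\tilde Y\to\infty$ with $s$. Quantities of this modified spectrum carry a tilde.

We use $m_t\le m+p_t$, the upper bound (20), and $\tilde\chi^2\ge1+\frac{27}{32}\tilde\lambda\sinh^2y$ with $\tilde\lambda\ge1/\cosh^2\tilde Y$. This gives

$$\tilde{\mathcal E}\le(m+\langle p_t\rangle)\,\tilde S(0)\int\frac{\cosh y\,dy}{\tilde\chi^2}\le\pi\sqrt{\tfrac{32}{27}}\,(m+\langle p_t\rangle)\,\tilde S(0)\cosh\tilde Y . \tag{30}$$

Here $\langle p_t\rangle$ is the mean transverse momentum at $y=0$. Both $\langle p_t\rangle$ and $\tilde S(0)/G(s)$ stay bounded as $s$ grows. A sufficiently small fixed $K$ therefore ensures Eq. (28), even after summing over the three pion charges.

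For $|y|\le\tilde Y-d$, both $\chi^2-1$ and $\tilde\chi^2-1$ are at most $2e^{-2d}$, while $\delta$ and $\tilde\delta$ tend to 1. By Eqs. (14) and (20), $\Pi$ and $\tilde\Pi$ are then arbitrarily close for $m_t\le2m$, provided $d$ is a large enough constant and $s$ is large. The universal law thus holds up to $\tilde Y-d$, which saturates Eq. (29).

The largest range allowed by the sum rule is therefore

$$y_1^{\max}=Y-\ln\frac{G(s)}{\sigma_{tot}}+O(1)=(1-2\Delta)\,Y+O(\ln Y). \tag{31}$$

For $\Delta=0.12$ the leading term is $0.76\,Y$.

## 6 Conclusion

The rapidity spectrum of the self-similarity approach has been obtained without the restriction $|y|\le0.3$ and without new parameters. Equation (13) holds for mesons and antinuclei in collisions of any nuclei. For pions in $pp$ collisions, Eq. (19) determines the whole distribution from the spectrum at $y=0$, and Eq. (21) encloses it between sharp bounds for any decreasing scaling function.

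The rapidity dependence is governed by $\chi^2=1+\theta\lambda\sinh^2y$. This corrects the $\cosh^2y$ of [8] already at order $y^2$, and it leads to a plateau and to limiting fragmentation. The energy sum rule allows the universal law $(s/s_0)^\Delta$ up to $|y|=(1-2\Delta)Y+O(\ln Y)$, and no further.

These results are exact consequences of Eqs. (1)–(3), but they do not describe the data at all rapidities. Measured spectra fall faster than the lower bound at large $|y|$, so a description of that region needs a dependence on a second variable besides $\Pi$.

## References

[1] E. Fermi, Prog. Theor. Phys. **5**, 570 (1950).

[2] L.D. Landau, Izv. Akad. Nauk Ser. Fiz. **17**, 51 (1953).

[3] R. Hagedorn, Nuovo Cim. Suppl. **3**, 147 (1965).

[4] A.M. Baldin, L.A. Didenko, Fortsch. Phys. **38**, 261 (1990).

[5] A.M. Baldin, A.A. Baldin, Phys. Part. Nucl. **29**, 232 (1998).

[6] A.M. Baldin, A.I. Malakhov, JINR Rapid Commun. No. 1(87)-98, 5 (1998).

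[7] G.I. Lykasov, A.I. Malakhov, Eur. Phys. J. A **54**, 187 (2018).

[8] A.I. Malakhov, G.I. Lykasov, arXiv:1908.04639 (2019).

[9] G.I. Lykasov, A.I. Malakhov, A.A. Zaitsev, arXiv:2402.03260 (2024).

[10] A.V. Guskov, G.I. Lykasov, A.I. Malakhov, A.A. Zaitsev, arXiv:2606.10707 (2026).

[11] E. Schnedermann, J. Sollfrank, U. Heinz, Phys. Rev. C **48**, 2462 (1993).

[12] I. Zborovský, M.V. Tokarev, arXiv:hep-ph/0603221 (2006).

[13] R.P. Feynman, Phys. Rev. Lett. **23**, 1415 (1969).

[14] J. Benecke, T.T. Chou, C.N. Yang, E. Yen, Phys. Rev. **188**, 2159 (1969).

[15] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory* (Cambridge University Press, 2014).

[16] N. Abgrall et al. (NA61/SHINE Collaboration), Eur. Phys. J. C **74**, 2794 (2014).

[17] I.G. Bearden et al. (BRAHMS Collaboration), Phys. Rev. Lett. **94**, 162301 (2005).

[18] A.B. Kaidalov, K.A. Ter-Martirosyan, Phys. Lett. B **117**, 247 (1982); A. Capella, U. Sukhatme, C.-I. Tan, J. Tran Thanh Van, Phys. Rep. **236**, 225 (1994).

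[19] M. Froissart, Phys. Rev. **123**, 1053 (1961); A. Martin, Nuovo Cim. A **42**, 930 (1966).
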